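# Quantum Reversibility under Pure Loss beyond Gaussian Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum noise needed to reverse pure loss along a Gaussian trajectory is known for Gaussian generators. We determine what changes when the reverse dynamics is arbitrary. The instantaneous law is unchanged: no Lindblad generator improves on it, for any number of modes. It is the derivative of an exact finite-time law that governs the linear response of every quantum channel. The accumulated cost, which is the loss of log-determinant Fisher information about a displacement, behaves differently. When one mode is returned to within time $t$ of a pure squeezed target, the Gaussian cost is $2\ln(1/t)+O(1)$. The optimum over all channels is lower by $\ln\ln(1/t)$ plus a constant that we compute exactly. A Markov protocol that follows the whole trajectory gains at most a bounded amount. For $N\ge2$ pure squeezed modes the gain of an arbitrary channel is $2N\ln\ln(1/t)+O(1)$. If the target contains one mixed mode, a non-Gaussian Markov protocol removes the divergence altogether.

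---

A classical diffusion can be run backwards with a new drift and no new noise [1]. For bosonic modes this can fail, because complete positivity ties the drift to the diffusion [2,3]. Fayad [4] found the exact price of reversing pure loss with Gaussian Markov generators and showed that it diverges at pure squeezed targets. That work leaves open whether non-Gaussian protocols obey the same law or do better.

We answer this question. At each instant, non-Gaussian generators give no advantage. Over a finite time they can give an unbounded one, by storing information where quadrature means do not reveal it. We find the size of this advantage at the pure endpoint, and we show when a Markov protocol can reach it.

Let $\rho_t$ be the centered $N$-mode Gaussian state with covariance

$$\Gamma_t=e^{-2\gamma t}\Gamma_0+(1-e^{-2\gamma t})I .$$

Write $\nu_k$ for its symplectic eigenvalues and $\beta_k=\ln[(\nu_k+1)/(\nu_k-1)]$. We assume that $\rho_t$ is faithful, meaning all $\nu_k>1$, for $t>0$. A dot denotes the derivative along the reversed path, $-d/dt$. A Gaussian generator $(K,D)$ reverses the path if

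$$\dot\Gamma=K\Gamma+\Gamma K^T+D,\qquad D+i(K\sigma+\sigma K^T)\succeq0 ,\tag{1}$$

where $\sigma$ is the symplectic form. Its cost is $Z=\operatorname{Tr}(\Gamma^{-1}D)$. The law of Ref. [4] states that the minimum over these generators is

$$Z_{\min}=\sum_k\frac{4\gamma|x_k-1|}{\nu_k-\operatorname{sgn}(x_k-1)}=\sum_k\Big(|\dot\beta_k|+\frac{\dot\beta_k}{\nu_k}\Big).\tag{2}$$

Here $\dot\nu_k=2\gamma\nu_k(1-x_k)$, which gives the second form. For one mode with squeezing $r$, $x=\cosh(2r)/\nu$.

To compare with other protocols we need a cost that does not presuppose Gaussianity. Displace the input $\rho$ so that its quadrature means are $\theta$. The quantum Fisher matrix for $\theta$, defined by the symmetric logarithmic derivative, is $J=\Gamma^{-1}$. Let $\Lambda$ be any channel with $\Lambda(\rho)=\tilde\rho$, and let $\tilde J$ be the Fisher matrix of its output at $\theta=0$. Define the *Fisher loss*

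$$F(\Lambda)=\ln\frac{\det J}{\det\tilde J}\ \ge 0 .\tag{3}$$

Under a Gaussian Markov protocol the mean is $X\theta$ with $\dot X=KX$, and $\tilde J=X^T\Gamma^{-1}X$. By Eq. (1), $\ln\det\tilde J$ changes at the rate $2\operatorname{Tr}K-\operatorname{Tr}(\Gamma^{-1}\dot\Gamma)=-Z$. Hence $F=\int Z\,dt$, so the integrated action of Ref. [4] is exactly a Fisher loss.

The closest earlier results concern purification of displaced thermal states. Bowles, Guţă and Adesso [5] found the largest gain with which an entire one-mode displaced family can be converted exactly into another. Marvian [6] derived purification limits from monotonicity of the right-logarithmic-derivative (RLD) Fisher information [7,8], which also underlies our linear-response inequality. Yadavalli and Marvian [9] attained that limit for coherent-state distillation with a non-Gaussian channel, improving the Gaussian error by a factor below two. In our problem only the undisplaced state is prescribed, and the gain is unbounded. Its logarithm has a classical counterpart in the bounds on Fisher information for sub-Gaussian scores [10].

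***Exact instantaneous optimum for all generators—*** Consider a Lindblad generator with an arbitrary Hamiltonian and arbitrary jump operators $L_\mu$, subject only to the domain condition in Sec. S3. Its diffusion matrix in the state $\rho_t$ is

$$D_{ab}=\operatorname{Re}\sum_\mu\operatorname{Tr}\big(\rho_t\,[R_a,L_\mu]^\dagger[R_b,L_\mu]\big),\tag{4}$$

where $R$ is the vector of quadratures. For linear jump operators this is the $D$ of Eq. (1). By the Fisher-flow formula of Lu, Wang and Sun [11], $\operatorname{Tr}(\Gamma^{-1}D)$ is still the rate at which information about a displacement applied at that instant is lost.

If the generator reproduces the reverse covariance velocity $\dot\Gamma$ at $\rho_t$, then

$$\boxed{\operatorname{Tr}(\Gamma_t^{-1}D)\ge Z_{\min}(t).}\tag{5}$$

The Gaussian generator of Ref. [4] attains this bound. Thus the boundary $\cosh(2r)=\nu$, both cost branches, additivity over modes and the $2/t$ singularity hold for nonlinear reservoirs and Markovian feedback as well.

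***Exact finite-time law—*** For an arbitrary channel, let $X$ be the derivative of the output means with respect to $\theta$. The matrix $X^T\tilde\Gamma^{-1}X\preceq\tilde J$ is the information available from linear quadrature estimators. Let $F_{\rm lin}\ge F$ be Eq. (3) with this matrix in place of $\tilde J$. For any two faithful Gaussian states on $N$ modes,

$$\boxed{\min_{\Lambda(\rho)=\tilde\rho}F_{\rm lin}(\Lambda)=F_G:=\sum_k\Big[|\tilde\beta_k-\beta_k|+2\ln\frac{\cosh(\tilde\beta_k/2)}{\cosh(\beta_k/2)}\Big],}\tag{6}$$

where both spectra are sorted in the same order. The minimum runs over all channels, with no Markov or regularity assumption. It is attained by a Gaussian channel. Since $F=F_{\rm lin}$ for Gaussian channels, $F_G$ is also the least Gaussian Fisher loss. Equation (2) is its derivative along the path.

***Non-Gaussian gain at the pure endpoint—*** The full Fisher loss can be smaller than $F_G$. For a simple example, take a thermal mode with $\beta=k\tilde\beta$ and an integer $k\ge2$. Append a $k$-level register with weights proportional to $e^{-j\tilde\beta}$, $0\le j<k$, and relabel $|n\rangle|j\rangle$ as $|kn+j\rangle$. The output is thermal at $\tilde\beta$ and the map is reversible. Hence $F=0$, although $F_G>0$.

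Now let $\rho_0$ be a pure squeezed state of one mode. Fix $T>0$ and write $\beta=\beta(T)$. For the conversion $\rho_T\to\rho_t$ we have $F_G=2\ln(1/t)+O(1)$ as $t\to0$. The optimum over all channels is

$$\boxed{\inf_{\Lambda(\rho_T)=\rho_t}F(\Lambda)=F_G-\ln\ln\frac1t-\ln\frac{4(1-e^{-2\beta})}{27\beta}+o(1).}\tag{7}$$

The output is nearly a qubit with excitation probability of order $t$. The asymptotically optimal channel spends two thirds of that probability on flagging a rare, large value of one quadrature. The flag carries Fisher information of order $t\ln(1/t)$. The remaining third carries the other quadrature as a coherence, at the RLD limit. The factor $4/27$ is the maximum of $s^2(1-s)$ over the flagged share $s$.

***Markov tracking restores the Gaussian divergence—*** The channel in Eq. (7) is constrained only at its endpoints. A *tracking protocol* is a family of channels with

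$$\Lambda_{u,v}(\rho_v)=\rho_u,\qquad \Lambda_{u,w}=\Lambda_{u,v}\circ\Lambda_{v,w}\qquad(t\le u\le v\le w\le T).$$

Every Markov master equation that follows the reversed path defines one. For a one-mode pure squeezed target, every tracking protocol satisfies

$$\boxed{F(\Lambda_{t,T})\ge\int_t^TZ_{\min}(u)\,du-\Delta(T).}\tag{8}$$

The constant $\Delta(T)$ is finite and independent of $t$ and of the protocol, and $\Delta(T)=O(\sqrt T)$ as $T\to0$. The best tracking protocol therefore loses $2\ln(1/t)+O(1)$.

The reason is that the system must pass through states whose weight lies almost entirely in two levels. On a qubit, the ratio $J/\det\rho$ for one parameter is the squared infinitesimal Hilbert projective metric, which channels cannot increase [12]. We show that the higher levels contribute only a summable correction.

***Multimode law—*** Additivity over modes holds in Eqs. (5) and (6), but it fails for the full Fisher loss. If the target is pure and $N\ge2$, then $F_G=2N\ln(1/t)+O(1)$, whereas

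$$\boxed{\inf_{\Lambda(\rho_T)=\rho_t}F(\Lambda)=2N\ln\frac1t-2N\ln\ln\frac1t+O(1).}\tag{9}$$

The gain per mode is twice the one-mode gain. The one-photon subspace supports $N^2\ge2N$ real parameters, so every quadrature can be flagged.

If instead $\Gamma_0$ has at least one symplectic eigenvalue above one, there is a tracking protocol, generated by a Lindblad equation, with

$$\boxed{F(\Lambda_{t,T})=O(1)\qquad(t\to0).}\tag{10}$$

Every Gaussian channel has divergent loss as soon as another symplectic eigenvalue of $\Gamma_0$ equals one. The non-Gaussian protocol avoids this by copying information about all $2N$ quadratures into the mixed mode.

This is consistent with Eq. (5). The rate $Z$ concerns a displacement applied at the current instant, while $F$ concerns the displacement applied at time $T$. Gaussian dynamics maps displacements to displacements, which is why the two accounts agree there.

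***Discussion—*** The Gaussian reversibility law is exact for all Lindblad generators at each instant, and for the linear response of all channels over finite times. As a statement about accumulated information, it can be beaten by an unbounded amount. In one mode, a protocol that does so must leave the trajectory or use memory. With a mixed spectator mode, a Markov protocol on the trajectory suffices.

Our results concern the diffusive and metrological costs, and we make no claim about work or entropy production. We have not determined whether $\Delta(T)$ can be taken to be zero, nor the constant term in Eq. (9). Non-Gaussian *targets* also remain open.

---

# Supplemental Material

## S1. Conventions and Gaussian integration by parts

Each mode has quadratures $\hat a+\hat a^\dagger$ and $i(\hat a^\dagger-\hat a)$, so that

$$\operatorname{Tr}(\rho R_aR_b)=G_{ab},\qquad G:=\Gamma+i\sigma .$$

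For a faithful Gaussian state, $G\succ0$. Let $\delta_a$ be the derivative of the displaced state with respect to $\theta_a$ at $\theta=0$.

For a state with eigenvalues $p_m$, a tangent $\delta$ has Fisher information

$$\sum_{m,n}\frac{2|\delta_{mn}|^2}{p_m+p_n}.\tag{S1}$$

Gaussian unitaries at the input and output, and linear changes of $\theta$, leave $F$ and $F_{\rm lin}$ unchanged. We may therefore work in Williamson frames, where the states are products of thermal states.

A thermal mode has

$$\lambda=e^{-\beta},\quad p_n=(1-\lambda)\lambda^n,\quad \nu=\coth(\beta/2),\quad \bar n=(\nu-1)/2,\quad \rho\hat a^\dagger=\lambda\hat a^\dagger\rho .$$

Displacement in the direction of $R_\phi=e^{-i\phi}\hat a+e^{i\phi}\hat a^\dagger$ has tangent

$$\tfrac12[e^{i\phi}\hat a^\dagger-e^{-i\phi}\hat a,\rho]=\frac{\{R_\phi,\rho\}}{2\nu}=\sinh(\beta/2)\,\rho^{1/2}R_\phi\,\rho^{1/2}.\tag{S2}$$

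Split $R_c\rho$ into its anticommutator and commutator parts, apply Eq. (S2), and undo the Williamson transformation. This gives

$$R_c\rho=\sum_b\delta_b\,G_{bc}.\tag{S3}$$

## S2. Linear response of an arbitrary channel

We prove Eq. (6).

### Response inequality

Let $U$ be a Stinespring isometry of $\Lambda$. The operators

$$\xi_a=(R_a\otimes1)U\rho^{1/2},\qquad \zeta_c=UR_c\rho^{1/2}$$

are Hilbert–Schmidt, with Gram matrices $\tilde G$ and $G$. With $X_{ab}=\operatorname{Tr}[R_a\Lambda(\delta_b)]$, Eq. (S3) gives

$$\langle\xi_a,\zeta_c\rangle=\operatorname{Tr}[R_a\Lambda(R_c\rho)]=(XG)_{ac}.$$

To justify this, replace $R_a$ by bounded spectral truncations, for which $\xi_a$ converges in Hilbert–Schmidt norm. Since $G$ is invertible, the same limit shows that $X$ exists and is real.

The Gram matrix of the operators $\xi_a-\sum_bX_{ab}\zeta_b$ is $\tilde G-XGX^T$. Therefore

$$XGX^T\preceq\tilde G,\qquad X\overline GX^T\preceq\overline{\tilde G},\tag{S4}$$

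where the second inequality is the complex conjugate of the first.

### Determinant bound

Define

$$B=\tilde G^{-1/2}XG^{1/2},\qquad A=G^{-1/2}\overline G\,G^{-1/2},\qquad \tilde A=\tilde G^{-1/2}\overline{\tilde G}\,\tilde G^{-1/2}.$$

Equation (S4) says that $\|B\|\le1$ and $BAB^\dagger\preceq\tilde A$. By the Williamson form, $A$ has eigenvalues $e^{\pm\beta_k}$ and $\tilde A$ has eigenvalues $e^{\pm\tilde\beta_k}$.

The matrix $BAB^\dagger$ has the same spectrum as $A^{1/2}B^\dagger BA^{1/2}\preceq A$. Its $j$th largest eigenvalue is therefore at most the $j$th largest eigenvalue of both $A$ and $\tilde A$. Since $\det A=1$,

$$|\det B|^2\le\prod_k\min(e^{\beta_k},e^{\tilde\beta_k})\min(e^{-\beta_k},e^{-\tilde\beta_k})=e^{-\sum_k|\tilde\beta_k-\beta_k|}.$$

Using $\det G=\det\Gamma\prod_k\cosh^{-2}(\beta_k/2)$, we obtain

$$e^{-F_{\rm lin}}=(\det X)^2\frac{\det\Gamma}{\det\tilde\Gamma}=|\det B|^2\prod_k\frac{\cosh^2(\beta_k/2)}{\cosh^2(\tilde\beta_k/2)}\le e^{-F_G}.$$

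### Attainment

Pair the sorted Williamson modes. If $\tilde\nu<\nu$, use the quantum-limited attenuator with transmissivity $(\tilde\nu-1)/(\nu-1)$. Otherwise use the quantum-limited amplifier with gain $(\tilde\nu+1)/(\nu+1)$. Their losses are, respectively,

$$2\ln\frac{1+e^{\tilde\beta}}{1+e^{\beta}}\qquad\text{and}\qquad2\ln\frac{1+e^{-\tilde\beta}}{1+e^{-\beta}}.\tag{S5}$$

These equal the corresponding terms of $F_G$, which proves Eq. (6).

## S3. Effective Gaussian generator of a Lindblad equation

We prove Eq. (5). Assume there are finitely many jump operators, and that $H$, $L_\mu$ and $L_\mu^\dagger$ act continuously on Schwartz space. This includes all polynomials in the quadratures and makes the traces below convergent.

The Heisenberg generator satisfies

$$\mathcal L^*(R_aR_b)=\mathcal L^*(R_a)R_b+R_a\mathcal L^*(R_b)+\sum_\mu[R_a,L_\mu]^\dagger[R_b,L_\mu].$$

Let $M\succeq0$ be the expectation of the last term, so that $D=\operatorname{Re}M$. Put $K_{ab}=\operatorname{Tr}[\delta_b\,\mathcal L^*(R_a)]$, a real matrix. Equation (S3) and its adjoint give

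$$\langle\mathcal L^*(R_a)R_b\rangle=(KG)_{ab},\qquad \langle R_a\mathcal L^*(R_b)\rangle=(GK^T)_{ab}.$$

The means vanish at this instant and $\sigma$ is constant. Hence $\dot\Gamma=KG+GK^T+M$, whose real and imaginary parts read

$$\dot\Gamma=K\Gamma+\Gamma K^T+D,\qquad \overline M=D+i(K\sigma+\sigma K^T)\succeq0 .$$

Thus $(K,D)$ satisfies Eq. (1). It is an admissible Gaussian generator with the same cost as $\mathcal L$.

Run this Gaussian generator for a time $h$. Its Fisher loss is $hZ+o(h)$, and its output covariance is $\Gamma_{t-h}+o(h)$. The sorted symplectic eigenvalues are locally Lipschitz in $\Gamma$, being eigenvalues of the Hermitian matrix $i\Gamma^{1/2}\sigma\Gamma^{1/2}$. Along the path they can be arranged in analytic branches [13].

For small $h$, sorting only permutes branches with equal initial values, and this does not change $F_G$. Equation (6) therefore gives

$$hZ+o(h)\ge h\sum_k\big(|\dot\beta_k|+\dot\beta_k/\nu_k\big)+o(h),$$

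which proves Eq. (5).

## S4. Retrodictive vectors and reduction to two levels

### Parametrization of all channels

Let $\Lambda(\rho)=\tilde\rho$, with Kraus operators $E_\mu$, and let $\tilde p_m$ and $|m\rangle$ be the eigenvalues and eigenvectors of $\tilde\rho$. Define

$$w_m=\tilde p_m^{-1/2}\sum_\mu\rho^{1/2}E_\mu^\dagger|m\rangle\otimes|\mu\rangle,\qquad \tau_m=\operatorname{Tr}_{\rm anc}|w_m\rangle\langle w_m| .$$

These vectors define the Stinespring isometry of the Petz transpose channel [14]. They satisfy

$$\langle w_m|w_n\rangle=\delta_{mn},\qquad\sum_m\tilde p_m\tau_m=\rho .\tag{S6}$$

Conversely, let $w_m=\sum_\mu w_{m\mu}\otimes|\mu\rangle$ be any family obeying Eq. (S6). Define, first on finite Fock superpositions,

$$E_\mu=\sum_m\tilde p_m^{1/2}|m\rangle\langle w_{m\mu}|\rho^{-1/2}.$$

Then $\sum_\mu E_\mu^\dagger E_\mu=1$, and the resulting channel maps $\rho$ to $\tilde\rho$ and has the given vectors.

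An input tangent $\rho^{1/2}A\rho^{1/2}$ is mapped to $\tilde\rho^{1/2}Y\tilde\rho^{1/2}$, where

$$Y_{mn}=\langle w_m|A\otimes1|w_n\rangle .\tag{S7}$$

By Eq. (S1), its output Fisher information is

$$\sum_{m,n}\frac{2\tilde p_m\tilde p_n}{\tilde p_m+\tilde p_n}|Y_{mn}|^2 .\tag{S8}$$

### Tail bound

Now take one mode with $\tilde\beta\ge\beta$, and put $\varepsilon=e^{-\tilde\beta}$. Rescale $\theta$ so that $J=I$. By Eq. (S2), the unit direction $\phi$ then has

$$A=\kappa R_\phi,\qquad \kappa^2=\nu\sinh^2(\beta/2)=\tfrac12\sinh\beta .$$

Write $\tilde J(\phi)$ for its output information. In Secs. S4–S6, the constants $C$ and those in $O(\cdot)$ estimates displaying $\kappa$ depend only on a positive lower bound for $\beta$. No constant depends on the channel.

Equation (S6) implies $\tau_m\preceq\rho/\tilde p_m$. With $L_m=\lceil\ln(1/\tilde p_m)/\beta\rceil$, it follows that

$$\sum_n(n-L_m)_+\langle n|\tau_m|n\rangle\le\frac{\lambda^{L_m}\bar n}{\tilde p_m}\le\bar n .\tag{S9}$$

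Bessel's inequality and $R_\phi^2\preceq4\hat a^\dagger\hat a+2$ then give

$$\|Y|m\rangle\|^2\le\kappa^2\operatorname{Tr}(\tau_mR_\phi^2)\le\kappa^2(4L_m+4\bar n+2)\le C\kappa^2(m+1)\tilde\beta/\beta .\tag{S10}$$

### Two-level formula

The terms of Eq. (S8) with $\max(m,n)\ge2$ sum to at most

$$4\sum_{m\ge2}\tilde p_m\|Y|m\rangle\|^2\le C\kappa^2\varepsilon^2\tilde\beta/\beta .$$

The output tangent is traceless, so $\tilde p_0Y_{00}=-\sum_{m\ge1}\tilde p_mY_{mm}$. Hence $|Y_{00}|\le C\kappa\varepsilon(\tilde\beta/\beta)^{1/2}$. Both $\tilde p_1$ and $\tilde p_0\tilde p_1/(\tilde p_0+\tilde p_1)$ equal $\varepsilon+O(\varepsilon^2)$. Therefore

$$\tilde J(\phi)=\varepsilon\big[(Y_{11}-Y_{00})^2+4|Y_{01}|^2\big]+O(\kappa^2\varepsilon^2\tilde\beta/\beta).\tag{S11}$$

The same formula holds with $Y_{00}$ omitted. The bracket is the squared eigenvalue gap of the $2\times2$ block of $Y$ on levels $0$ and $1$.

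## S5. Sharp pure-endpoint constant

We show that, for fixed $\beta$ and $\varepsilon\to0$,

$$\sup_\Lambda\det\tilde J=(1+o(1))\,\frac{64}{27}\,\kappa^4\nu\,\varepsilon^2\,\frac{\tilde\beta}{\beta}.\tag{S12}$$

Fix an integer $M\ge1$, and let $P$ project onto the input levels $n<M$.

### Upper bound

For a given channel, let $\pi_n=\langle n|\tau_1|n\rangle$ and $s=\sum_{n\ge M}\pi_n$. By Eq. (S9), $\sum_{n\ge M}n\pi_n\le sL_1+\bar n$. Splitting the following sum at $M$ and applying Cauchy–Schwarz gives

$$|\operatorname{Tr}(\tau_1\hat a)|\le\sum_n\sqrt{(n+1)\pi_n\pi_{n+1}}\le\sqrt M+\sqrt{s(sL_1+\bar n)} .$$

Consequently, in every direction,

$$|Y_{11}|\le2\kappa\big(s\sqrt{L_1}+\sqrt M+\sqrt{\bar n}\big).\tag{S13}$$

Next put $\eta_M=\max_\phi\operatorname{Tr}[\rho R_\phi(1-P)R_\phi]$, which tends to zero as $M\to\infty$. Insert $P+(1-P)$ between $R_\phi$ and $w_1$ in Eq. (S7), and use $\tau_0\preceq\rho/\tilde p_0$. In every direction,

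$$|Y_{01}|\le\kappa\,\tilde p_0^{-1/2}\big(\sqrt{\nu(1-s)}+\sqrt{\eta_M}\big).\tag{S14}$$

The real number $Y_{11}$ is linear in the displacement direction, so it vanishes in some direction $\phi+\pi/2$. Hadamard's inequality gives $\det\tilde J\le\tilde J(\phi)\tilde J(\phi+\pi/2)$. Apply Eqs. (S11), (S13) and (S14), with $L_1\sim\tilde\beta/\beta$:

$$\limsup_{\varepsilon\to0}\ \sup_\Lambda\frac{\det\tilde J}{\varepsilon^2\tilde\beta/\beta}\le16\kappa^4\max_{0\le s\le1}s^2\big(\sqrt{\nu(1-s)}+\sqrt{\eta_M}\big)^2 .$$

Letting $M\to\infty$ gives the upper bound in Eq. (S12), because $\max_s s^2(1-s)=4/27$.

### A channel attaining the bound

We construct vectors satisfying Eq. (S6). Write $R_\parallel$ and $R_\perp$ for the quadratures at $\phi=0$ and $\phi=\pi/2$. For a state $\tau$, let $|\tau^{1/2}\rangle\!\rangle=\sum_n\tau^{1/2}|n\rangle\otimes|n\rangle$ be its canonical purification. Define

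$$\xi=\nu_M^{-1/2}(PR_\perp\otimes1)|\rho^{1/2}\rangle\!\rangle,\qquad\nu_M=\operatorname{Tr}(\rho R_\perp PR_\perp).$$

The reduced state $\tau_\xi$ of $\xi$ is supported below level $M$ and commutes with photon-number parity. Also $\nu_M\to\nu$ as $M\to\infty$.

Let $L$ be the largest integer with $p_L\ge\varepsilon$, so that $L\sim\tilde\beta/\beta$. Put $\ell=\lfloor\sqrt L\rfloor$ and

$$f=\ell^{-1/2}\sum_{n=L-\ell+1}^L|n\rangle .$$

For small $\varepsilon$, this vector is supported above level $M$. It satisfies

$$\langle f|R_\parallel|f\rangle=(2+o(1))\sqrt L,\qquad\langle f|R_\perp|f\rangle=0 .$$

Set $s=2/3$, and add an ancilla vector $|*\rangle$ orthogonal to all $|n\rangle$. Define

$$w_1=\sqrt{1-s}\,\xi+\sqrt s\,f\otimes|*\rangle,\qquad\tau_1=(1-s)\tau_\xi+s|f\rangle\langle f| .$$

For small $\varepsilon$ we have $\varepsilon\tau_1\preceq\rho$. On the levels below $M$ this holds because $M$ is fixed. On the support of $f$ it holds because $p_n\ge\varepsilon$ there. We may therefore define

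$$\tau_0=\frac{\rho-\varepsilon\tau_1}{1-\varepsilon},\qquad w_0=|\tau_0^{1/2}\rangle\!\rangle .$$

For $m\ge2$, let $w_m$ purify $\tau_1$ in a new orthogonal ancilla sector. Then $\sum_m\tilde p_m\tau_m=\rho$.

The only overlap left to check is $\langle w_0|w_1\rangle$, which is proportional to $\operatorname{Tr}(\tau_0^{1/2}PR_\perp\rho^{1/2})$. The state $\tau_0$ commutes with $P$, and its block below level $M$ commutes with parity. Since $R_\perp$ is odd under parity, the trace vanishes. Thus Eq. (S6) holds, and the vectors define a channel with output exactly $\tilde\rho$.

The inequality $\|\tau_0^{1/2}-\rho^{1/2}\|_2^2\le\|\tau_0-\rho\|_1$ [15] shows that $w_0\to|\rho^{1/2}\rangle\!\rangle$. Equation (S7) now gives

$$Y^\parallel_{11}=(2+o(1))\kappa s\sqrt L,\qquad Y^\perp_{11}=0,\qquad Y^\perp_{01}\to\kappa\sqrt{(1-s)\nu_M}.$$

Each term of Eq. (S8) contributes a positive semidefinite matrix to $\tilde J$. The $(1,1)$ term has only a $\parallel\parallel$ entry. Keeping that term and the $(0,1)$ and $(1,0)$ terms, we obtain

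$$\det\tilde J\ge\tilde p_1(Y_{11}^\parallel)^2\,\frac{4\tilde p_0\tilde p_1}{\tilde p_0+\tilde p_1}|Y^\perp_{01}|^2=(1+o(1))\,16\kappa^4\nu_M\,s^2(1-s)\,\varepsilon^2L .$$

Letting $M\to\infty$ completes the proof of Eq. (S12).

### Comparison with the Gaussian optimum

By Eq. (S5), $e^{-F_G}\sim\varepsilon^2(1+e^\beta)^2$. Moreover,

$$\kappa^4\nu=\tfrac1{16}(1+e^\beta)^2(1-e^{-2\beta}).$$

Hence

$$e^{F_G}\sup_\Lambda e^{-F}\sim\frac4{27}(1-e^{-2\beta})\frac{\tilde\beta}{\beta}.$$

For a pure target with squeezing $r>0$,

$$\nu(t)^2=1+2e^{-2\gamma t}(1-e^{-2\gamma t})(\cosh2r-1).\tag{S15}$$

This gives $\varepsilon=\gamma t(\cosh2r-1)+O(t^2)$ and $\tilde\beta=\ln(1/t)+O(1)$. Equation (7) follows.

## S6. Tracking protocols in one mode

We prove Eq. (8). Let $\lambda=e^{-\beta(T)}$ and $\varepsilon=e^{-\beta(t)}$, and first suppose $\varepsilon<\lambda$.

### Checkpoints

By continuity there are times $T=t_0>t_1>\dots>t_d=t$ whose parameters $\lambda_j=e^{-\beta_j}$ satisfy

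$$\lambda_j=2^{-j}\lambda\quad(j<d),\qquad\lambda_{d-1}/2\le\lambda_d=\varepsilon<\lambda_{d-1}.$$

At each checkpoint we use its Williamson frame.

Fix a direction $\phi$, and let $Y^{(j)}$ be the matrix (S7) for the channel $\Lambda_{t_j,T}$. Equation (S10) gives

$$\|Y^{(j)}|n\rangle\|^2\le C\kappa^2(n+1)\beta_j/\beta .\tag{S16}$$

Let $\Pi$ project onto levels $0$ and $1$. Let $I_j$ be the smallest interval containing $0$ and the eigenvalues of $\Pi Y^{(j)}\Pi$. Initially $Y^{(0)}=\kappa R_\phi$, so the length of $I_0$ is $|I_0|=2\kappa$.

### One step

Let $w_m$ be the vectors of the single step $\Lambda_{t_{j+1},t_j}$. The composition law and Eq. (S7) give

$$Y^{(j+1)}_{mn}=\langle w_m|Y^{(j)}\otimes1|w_n\rangle .$$

The Fock expansions converge absolutely by Eqs. (S6) and (S16).

Let $w$ be a unit vector in the span of $w_0$ and $w_1$. Its reduced state is at most $\tau_0+\tau_1$, and hence at most $\rho_{t_j}/[(1-\lambda_{j+1})\lambda_{j+1}]$. The component of $w$ on level $n$ therefore has squared norm at most $2\lambda_j^{n-1}$. It follows that

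$$\|Y^{(j)}(1-\Pi)w\|\le e_j:=\sum_{n\ge2}\sqrt{2\lambda_j^{n-1}}\,\|Y^{(j)}|n\rangle\|\le C\kappa\sqrt{\lambda_j\beta_j/\beta}.$$

Thus $\langle w|Y^{(j)}|w\rangle$ differs by at most $2e_j$ from $\langle\Pi w|Y^{(j)}|\Pi w\rangle$. The latter number lies in $I_j$, because $0\in I_j$ and $\|\Pi w\|\le1$. Therefore

$$|I_{j+1}|\le|I_j|+4e_j .$$

### Summation

For $j<d$ we have $\beta_j=\beta+j\ln2$. Hence $\sum_je_j\le C\kappa\sqrt\lambda$, independently of $d$, and

$$|I_d|\le2\kappa(1+C\sqrt\lambda).$$

Also $\varepsilon\tilde\beta/\beta=\lambda e^{-(\tilde\beta-\beta)}\tilde\beta/\beta\le C\lambda$. Equation (S11) now gives, in every direction,

$$\tilde J(\phi)\le4\kappa^2\varepsilon\,(1+C\sqrt\lambda).$$

On the other hand, $4\kappa^2=(1-\lambda^2)/\lambda$, and Eq. (S5) gives

$$e^{-F_G/2}=\frac{\varepsilon(1+\lambda)}{\lambda(1+\varepsilon)}\ge4\kappa^2\varepsilon .$$

Consequently

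$$F\ge F_G-C\sqrt\lambda .$$

By Eq. (S15), $\nu$ is increasing up to $t_*=(\ln2)/(2\gamma)$. For $T\le t_*$ we therefore have $F_G=\int_t^TZ_{\min}\,du$. As $T\to0$, $\lambda=O(T)$ and $C$ stays bounded, so $\Delta(T)=O(\sqrt T)$.

For $T>t_*$ and $\varepsilon<\lambda$, Eq. (S5) shows that the integral exceeds $F_G$ by an amount independent of $t$. The remaining values of $t$, for which $\varepsilon\ge\lambda$, are bounded away from zero. For them the integral is bounded and $F\ge0$ suffices. This proves Eq. (8).

## S7. Multimode endpoints

### Pure targets

We prove Eq. (9). A pure Gaussian state is a passive rotation of a product of squeezed vacua, and pure loss commutes with passive rotations. Faithfulness for $t>0$ means that every factor has nonzero squeezing. By Eq. (S15), each $e^{-\beta_k(t)}$ is of order $t$, so $F_G=2N\ln(1/t)+O(1)$.

In the Williamson frame, the $N$ one-photon eigenvalues of $\rho_t$ lie in $[c_1t,c_2t]$ for small $t$, with constants $c_1,c_2>0$. Below, constants may depend on $\Gamma_0$, $\gamma$, $T$ and $N$.

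*Upper bound on information.* For a unit displacement direction, Eq. (S2) makes $A$ linear in the quadratures. Applying Eq. (S9) to each input mode gives

$$\|Y|m\rangle\|^2\le C[1+\ln(1/\tilde p_m)].$$

Let $m=0$ label the output vacuum. Tracelessness and Cauchy–Schwarz give

$$\tilde p_0Y_{00}^2\le\frac{1-\tilde p_0}{\tilde p_0}\sum_{m\ne0}\tilde p_mY_{mm}^2 .$$

Equation (S8) is therefore at most

$$C\sum_{m\ne0}\tilde p_m[1+\ln(1/\tilde p_m)]=O\big(t\ln(1/t)\big).$$

Thus every channel has $\tilde J\preceq Ct\ln(1/t)\,I$.

*Matching channel.* Let $\Pi_1$ project onto the one-photon output subspace. Since $N^2\ge2N$, this subspace supports linearly independent Hermitian operators $H_1,\dots,H_{2N}$ of norm at most one. Let $\omega_{a,\pm}$ be the state with one-photon block $(\Pi_1\pm H_a)/(2N)$ and all remaining weight on the vacuum.

Choose $z$ so that the standard normal tail above $z$ equals $Q=c_1t$. Then $z^2\sim2\ln(1/t)$, and the normal density satisfies $\varphi(z)\ge zQ$.

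The channel chooses $a\in\{1,\dots,2N\}$ uniformly and measures $R_a$ in the input Williamson frame. If $\pm R_a>z\sqrt{\Gamma_{aa}}$, it prepares $\omega_{a,\pm}$. On the input $\rho_T$, these events contribute

$$\Omega=\frac Q{2N}\sum_{a,\pm}\omega_{a,\pm}\preceq\frac QN\Pi_1+2Q|0\rangle\langle0|\preceq\rho_t$$

for small $t$. Otherwise the channel prepares $(\rho_t-\Omega)/(1-2Q)$. Its output is then exactly $\rho_t$.

By symmetry, the probability of no flag has zero derivative in $\theta$. The one-photon block of $\Lambda(\delta_a)$ is therefore

$$\frac{\varphi(z)}{2N^2\sqrt{\Gamma_{aa}}}\,H_a .$$

Keeping only this block in Eq. (S1) and using linear independence gives

$$\tilde J\succeq C^{-1}\frac{\varphi(z)^2}{t}\,I\succeq C'^{-1}\,t\ln(1/t)\,I .$$

Taking determinants in the two bounds proves Eq. (9).

### A mixed spectator

We prove Eq. (10). We use the following construction from Ref. [4]. The path has an analytic moving Williamson frame, in which the optimal Gaussian protocol acts separately on each mode as a quantum-limited attenuator or amplifier.

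The branches $\nu_k(u)$ are analytic on $[0,T]$ [13]. Choose one with $\nu_k(0)>1$ and call that mode the spectator. Its symplectic eigenvalue is bounded away from one on $[0,T]$.

In the moving frame, define for $a=1,\dots,2N$

$$H_a(u)=\big(|a\rangle\langle a|-|0\rangle\langle0|\big)_{\rm spectator}\otimes\rho_u^{\rm rest},$$

where $|a\rangle$ is a Fock state and $\rho_u^{\rm rest}$ is the state of the other modes. There is a constant $c>0$ such that $\rho_u\pm cH_a(u)$ are states for all $u\in[0,T]$.

Let $\mathcal M_u$ be the channel that chooses $a$ uniformly, measures the sign of $R_a$, and prepares $\rho_u\pm cH_a(u)$ accordingly. Then

$$\mathcal M_u(\rho_u)=\rho_u,\qquad\mathcal M_T(\delta_a)=c_aH_a(T),\qquad c_a>0 .$$

During the interval $[T-h,T]$, add the bounded Lindblad generator $\mathcal M_u-\mathrm{id}$ to the Gaussian one. Equivalently, apply $\mathcal M_u$ at the times of a rate-one Poisson process. The protocol still follows $\rho_u$ exactly.

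Expand in the number of Poisson events. With no event, the spectator marginal of each tangent has zero Fock diagonal. At time $T-h$, the Fock diagonal of the $a$th marginal tangent is therefore

$$h\,c_a\big(|a\rangle\langle a|-|0\rangle\langle0|\big)+o(h)$$

in trace norm. Fix $h$ small enough that these $2N$ operators are linearly independent. Let $\chi_\theta(\zeta)$ be the characteristic function of the spectator tangent in direction $\theta$ at that time. It is linear in $\theta$, and not identically zero when $\theta\ne0$.

From $T-h$ to $t$, the spectator undergoes a one-mode Gaussian channel, which acts as

$$\chi_\theta(\zeta)\mapsto\chi_\theta(g\zeta)\,e^{-y|\zeta|^2}.$$

The rate of change of $\ln g^2$ is $\dot\nu_k/(\nu_k\mp1)$, which is bounded on $[0,T]$. The noise $y$ is at most a constant times $\nu_k(t)$. Hence $y/g^2\le C$ uniformly in $t$.

Fisher information decreases under partial trace and is at least the squared trace norm of the tangent. The trace norm in turn bounds the characteristic function. Therefore

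$$\theta^T\tilde J\theta\ge\sup_\zeta|\chi_\theta(\zeta)|^2e^{-2C|\zeta|^2}.$$

The right side is the square of a norm on $\mathbb R^{2N}$ that does not depend on $t$. Thus $\det\tilde J$ stays bounded away from zero, which proves Eq. (10).

If another symplectic eigenvalue of $\Gamma_0$ equals one, then the corresponding $\beta_k(t)$ tends to infinity. Equation (6) then forces the loss of every Gaussian channel to diverge.
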